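# A short proof of the nonlinear renewal expansion for perturbations of intermediate order

Claude

*Autonomous unpublished manuscript*

**Abstract:** Nagai and Zhang expanded the expected first passage time of a perturbed random walk up to $o(1)$, allowing perturbations with unbounded fluctuations. We prove their theorem by bracketing the expected passage time between the expectations of two linear passage times. Both bounds come from one elementary inequality for the difference of two stopping times. The proof needs neither the limit distribution of the nonlinear excess nor the uniform integrability of any stopped variable. It also yields their expansion of intermediate order.

## 1. Introduction

Consider a random walk whose steps $X_1,X_2,\ldots$ are independent copies of a variable $X$ with mean $0<\mu<\infty$, together with its perturbation
$$Z_n=S_n+\xi_n,\qquad S_n=X_1+\cdots+X_n. \tag{1.1}$$
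For every $n$, the future steps $(X_{n+1},X_{n+2},\ldots)$ are assumed independent of $\mathcal F_n=\sigma(X_1,\xi_1,\ldots,X_n,\xi_n)$. All stopping times refer to this filtration. For real $b$, write
$$T_b=\inf\{n\ge1:Z_n>b\},\qquad \tau_b=\inf\{n\ge1:S_n>b\},\qquad V(b)=E\tau_b. \tag{1.2}$$
The function $V$ is finite and nondecreasing, and linear renewal theory determines it up to $o(1)$. Approximating $ET_b$ to the same accuracy is a basic problem of nonlinear renewal theory, since $T_b$ is the sample size of many sequential tests.

Such approximations go back to Woodroofe [12] and Lai and Siegmund [7, 8]. Later versions are due to Hagwood and Woodroofe [5], Zhang [14] and Kim and Woodroofe [6], among others, and the books of Woodroofe [13] and Siegmund [11] give accounts of the theory. The usual argument starts from Wald's identity
$$\mu ET_b=b+E(Z_{T_b}-b)-E\xi_{T_b}. \tag{1.3}$$
It then finds the limit distributions of the two stopped variables on the right and justifies passing to their means.

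Nagai and Zhang [10] obtained the expansion when $\xi_n$ need not be stochastically bounded under any centering, as happens for the rank sequential probability ratio test. They compare $T_b$ with a linear rule $\tau_b^*$. Their proof establishes the uniform integrability of $T_b-\tau_b^*$ through three lemmas and two tail decompositions, transfers it to $S_{T_b}-S_{\tau_b^*}$, and then applies the Lai–Siegmund limit theorem for the excess $Z_{T_b}-b$.

The proof given here does without these three stages. It rests on the following inequality for stopping times $\sigma,\sigma'$, a constant $h>0$ and a random variable $D\ge0$. If $S_k-S_\sigma\le D-h$ for all $\sigma\le k<\sigma'$, then
$$E(\sigma'-\sigma)^+\le V(h)\,E\big\{(D/h)\wedge(\sigma'-\sigma)^+\big\}. \tag{1.4}$$
We freeze the perturbation shortly before time $b/\mu$ and take $D$ to be its subsequent oscillation. Two applications of (1.4) then place $ET_b$, up to $o(1)$, between the expected passage times of the frozen walk over $b-h$ and $b+h$. The minimum in (1.4) supplies exactly the truncation that appears in the hypotheses of [10].

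Several ingredients are borrowed. Freezing the perturbation and shifting the level slightly is the device used by Lai and Siegmund [7] for the distribution of the excess. Differences between nonlinear and linear stopping rules were studied by Zhang [14] and Alsmeyer [1], and freezing the truncated perturbation comes from [10]. The last exit time in (2.8) below was studied by Chow and Lai [3]. Inequality (1.4) combines Wald's argument with the familiar restarting argument for the subadditivity of $V$. The contribution of this paper is to use (1.4) to carry out the bracketing directly in expectation.

Section 2 states and proves the theorem of Nagai and Zhang. Section 3 contains the short proof of (1.4) and, as a by-product, the intermediate expansion.

## 2. Second order expansion of the expected stopping time

Fix $1/2<\alpha\le1$ and positive constants $\delta_0,\theta,\theta^*,K,w_0$, and put
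$$\zeta_n=(\xi_n\wedge\theta n^\alpha)\vee(-\theta^*n^\alpha),\qquad n_b=\lfloor b/\mu\rfloor. \tag{2.1}$$
The conditions on the perturbation are as follows, with limits taken as $n\to\infty$ or $b\to\infty$:
$$nP\Big\{\max_{\delta_0n<j\le n}\xi_j>\theta n^\alpha\Big\}\to0,\qquad bP\{T_b\le\delta_0b/\mu\}\to0, \tag{2.2}$$
$$\sum_{k\ge n+Kn^\alpha}P\{\xi_k\le w_0k^\alpha-(k-n)\mu\}\to0, \tag{2.3}$$
$$\Big\{\max_{0\le j\le Mn^\alpha}|\xi_{n+j}-\zeta_n|\wedge n^\alpha,\ n\ge1\Big\}\ \text{ is uniformly integrable for each } M<\infty, \tag{2.4}$$
$$d_n:=\max_{1\le j\le n^\alpha}|\xi_{n+j}-\zeta_n|\to0\ \text{ in probability}. \tag{2.5}$$

**Theorem 2.1** (Nagai and Zhang). *Let $X$ be non-lattice with $E|X|^{2/\alpha}<\infty$, and assume (2.2)–(2.5). Then, as $b\to\infty$,*
$$\mu ET_b=b-E\zeta_{n_b}+\kappa+o(1),\qquad\text{where }\ \kappa=\frac{ES_{\tau_0}^2}{2ES_{\tau_0}}. \tag{2.6}$$

**Remark 2.1.** This is Theorem 2.1 of [10] with its regularity conditions written out. That paper also requires $\theta^*<K\mu$, and $\theta<\mu$ when $\alpha=1$. Neither restriction is needed here.

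We quote two classical results on the unperturbed walk. The proof in [10] relies on the same two theorems. The first is the linear renewal expansion [4, Chapter III]: for non-lattice $X$ with $\mu>0$ and $EX^2<\infty$,
$$\mu V(x)=x+\kappa+r(x),\qquad r(x)\to0\ \text{ as }x\to\infty. \tag{2.7}$$
Since $V$ is nonnegative, finite and nondecreasing, it follows that $|r(x)|\le C+x^-$ on the whole line, for some constant $C$.

The second is the Baum–Katz theorem [2] (see also [3]): if $1/2<\alpha\le 1$ and $E|X|^{2/\alpha}<\infty$, then $\sum_nP\{\sup_{k\ge n}k^{-\alpha}|S_k-k\mu|>w\}<\infty$ for every $w>0$. With $w=w_0$ and $\sup\emptyset=0$, this says that
$$L=\sup\{k\ge1:|S_k-k\mu|>w_0k^\alpha\}\quad\text{has }EL<\infty. \tag{2.8}$$
In particular, $xP\{L\ge x\}\to0$ as $x\to\infty$.

*Proof of Theorem* 2.1. Condition (2.3) survives a decrease of $w_0$ and an increase of $K$, so we may assume $w_0\le\mu/2$ and $K\ge1+2\theta^*/\mu$. For large $b$, set $n=\lceil b/\mu\rceil$ and $N=\lceil n+Kn^\alpha\rceil$, and let $m$ be the largest positive integer with
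$$m\mu+(\theta+2w_0)m^\alpha\le b. \tag{2.9}$$
As $m+1$ violates (2.9), we have $n-m=O(m^\alpha)$. Hence $N-m=O(m^\alpha)$, and $m$ and $N$ are both of exact order $b$. Also $m\le n_b<N$.

Fix $h>0$, on which implied constants may depend. Write $T=T_b$ and define the stopping times
$$T'=N\wedge\inf\{k>m:Z_k>b\},\qquad \tau^\pm=\inf\{k>m:S_k+\zeta_m>b\pm h\}.$$

*Step 1: Times outside $(m,N]$ are negligible.* We show that
$$E|T-T'|+E(\tau^--N)^+\to0. \tag{2.10}$$
If $L<T\le m$ and $\xi_T\le\theta m^\alpha$, then $Z_T\le m\mu+(w_0+\theta)m^\alpha<b$, which is impossible. Since $m\le b/\mu$, conditions (2.2) and (2.8) therefore give
$$P\{T\le m\}\le P\{T\le\delta_0b/\mu\}+P\{L>\delta_0m\}+P\Big\{\max_{\delta_0m<j\le m}\xi_j>\theta m^\alpha\Big\}=o(1/b).$$
For $k\ge N$, put $g_k=w_0k^\alpha-(k-n)\mu$. From $k^\alpha\le n^\alpha+k-n$ and the choice of $w_0$ and $K$,
$$g_k\le\tfrac{\mu}{2}\{n^\alpha-(k-n)\}\le-\theta^*n^\alpha\le\zeta_m.$$
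If also $k>L$, then $S_k+g_k\ge n\mu\ge b$. In that case $\tau^-\le k$, and $T\le k$ unless $\xi_k\le g_k$. Summing tail probabilities and using (2.3) and (2.8),
$$E(T-N)^++E(\tau^--N)^+\le\sum_{k\ge N}\big(2P\{L\ge k\}+P\{\xi_k\le g_k\}\big)\to0.$$
Now (2.10) follows from $|T-T'|\le N\,I\{T\le m\}+(T-N)^+$.

*Step 2: The perturbation is nearly constant on $(m,N]$.* Let
$$D=\max_{m<k\le N}|\xi_k-\zeta_m|,\qquad \Delta=E(D\wedge m^\alpha).$$
For $k\ge i$, the variable $\zeta_k$ is the point nearest to $\xi_k$ in an interval containing $\zeta_i$, so
$$|\zeta_k-\zeta_i|\le|\xi_k-\zeta_i|. \tag{2.11}$$
Put $m_s=m+s\lfloor m^\alpha\rfloor$ and choose $q$, independent of $b$, with $m_q\ge N$. By (2.11) and the triangle inequality, $D\le d_{m_0}+\cdots+d_{m_{q-1}}$. Thus $D\to0$ in probability by (2.5), and then $\Delta\to0$ by (2.4). Moreover, (2.1) and (2.11) give $|\zeta_{n_b}-\zeta_m|\le D\wedge\{(\theta+\theta^*)n^\alpha\}$, so
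$$E|\zeta_{n_b}-\zeta_m|=O(\Delta). \tag{2.12}$$

*Step 3: Bracketing.* We check the hypothesis of (1.4), which is Theorem 3.1 below, for two pairs $(\sigma,\sigma')$.

If $\tau^+\le k<T'$, then $Z_k\le b$, and so
$$S_k\le b-\zeta_m+D,\qquad S_{\tau^+}>b-\zeta_m+h.$$
If $T'\le k<\tau^-\wedge N$, then $T'<N$, hence $Z_{T'}>b$, and so
$$S_k\le b-\zeta_m-h,\qquad S_{T'}>b-\zeta_m-D.$$
Subtracting, we see that (1.4) applies to both $(\tau^+,T')$ and $(T',\tau^-\wedge N)$. For each pair, $(\sigma'-\sigma)^+\le N-m=O(m^\alpha)$. Therefore $E(T'-\tau^+)^+$ and $E(\tau^-\wedge N-T')^+$ are $O(\Delta)$, which gives
$$E\tau^--E(\tau^--N)^+-O(\Delta)\le ET'\le E\tau^++O(\Delta). \tag{2.13}$$

*Step 4: The linear rules.* Let $Y=b-\zeta_m-S_m$. Conditioning on $\mathcal F_m$ and using (2.7),
$$\mu E\tau^\pm=\mu m+\mu EV(Y\pm h)=b-E\zeta_m+\kappa\pm h+Er(Y\pm h). \tag{2.14}$$
By (2.9), $Y\ge2w_0m^\alpha-|S_m-m\mu|$. Hence $Y\ge w_0m^\alpha$ on $\{L<m\}$, and $|r(Y\pm h)|\le C+h+|S_m-m\mu|$ everywhere. The Cauchy–Schwarz inequality on $\{L\ge m\}$ yields
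$$E|r(Y\pm h)|\le\sup_{x\ge w_0m^\alpha-h}|r(x)|+(C+h)P\{L\ge m\}+\big(m\operatorname{Var}(X)P\{L\ge m\}\big)^{1/2}. \tag{2.15}$$
The right side tends to $0$ by (2.7) and (2.8).

Combining (2.10) and (2.12)–(2.15) with $\Delta\to0$, we obtain
$$\limsup_{b\to\infty}\big|\mu ET_b-b+E\zeta_{n_b}-\kappa\big|\le h.$$
Since $h>0$ is arbitrary, (2.6) follows. □

## 3. Comparison of stopping rules and an intermediate expansion

The first result of this section is the inequality used in Step 3. It requires only $0<\mu<\infty$, and $D$ may depend on the entire path.

**Theorem 3.1.** *Let $\sigma$ and $\sigma'$ be finite stopping times, $h>0$ a constant and $D\ge0$ a random variable. If $S_k-S_\sigma\le D-h$ whenever $\sigma\le k<\sigma'$, then*
$$E(\sigma'-\sigma)^+\le V(h)\,E\big\{(D/h)\wedge(\sigma'-\sigma)^+\big\}.$$

The second result is the $O(\rho(b))$ expansion of [10, Theorem 4.2(i) and Remark 4.1]. It is not used in Section 2. Here $\rho\ge1$ is a function with $\sup_{x>1}\sup_{x\le t\le3x}\rho(t)/\rho(2x)<\infty$, and $X$ may be lattice.

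**Theorem 3.2** (Nagai and Zhang). *Let $E|X|^{2/\alpha}<\infty$. Assume that the two quantities in (2.2) are $O(\rho(n))$ and $O(\rho(b))$ respectively, that the sum in (2.3) is $O(\rho(n))$, and that for each $M$ the variables in (2.4) have mean $O(\rho(n))$. Then*
$$\mu ET_b=b-E\zeta_{n_b}+O(\rho(b)).$$

*Proof of Theorem* 3.1. Restart the walk each time it has gained more than $h$:
$$\lambda_0=\sigma,\qquad\lambda_{j+1}=\inf\{k>\lambda_j:S_k-S_{\lambda_j}>h\}.$$
Each $\lambda_j$ is a finite stopping time. The increment $\lambda_{j+1}-\lambda_j$ is distributed as $\tau_h$ and is independent of $\mathcal F_{\lambda_j}$, which contains the event $\{\lambda_j<\sigma'\}$. The intervals $[\lambda_j,\lambda_{j+1})$ with $\lambda_j<\sigma'$ cover $[\sigma,\sigma')$. If $J$ denotes their number, then
$$E(\sigma'-\sigma)^+\le\sum_{j\ge0}E\big[(\lambda_{j+1}-\lambda_j)I\{\lambda_j<\sigma'\}\big]=V(h)\,EJ.$$
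When $\lambda_j<\sigma'$, we have both $jh\le S_{\lambda_j}-S_\sigma\le D-h$ and $j\le\lambda_j-\sigma\le\sigma'-\sigma-1$. Hence $J\le(D/h)\wedge(\sigma'-\sigma)^+$. □

*Proof of Theorem* 3.2. Follow the proof of Theorem 2.1 with $h=1$. Since $m$ and $n$ are of exact order $b$, the condition on $\rho$ makes $\rho(m)$ and $\rho(n)$ both $O(\rho(b))$. The bounds in Step 1 then show that the left side of (2.10) is $O(\rho(b))$. We have $\Delta=O(\rho(b))$ by assumption, while (2.12) and (2.13) hold unchanged.

In Step 4, replace $\kappa$ by $0$ and put $r(x)=\mu V(x)-x$. Wald's identity and Lorden's inequality [9] give $0\le r(x)=E(S_{\tau_x}-x)\le E(X^+)^2/\mu$ for $x\ge0$. Thus $|r(x)|\le C+x^-$ still holds, and the right side of (2.15) is bounded. The conclusion follows from (2.12)–(2.14). □
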